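# Quantum aging at finite $N$: two-loop corrections and the fate of the prethermal fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a deep quench to its dynamical critical point, the isolated $O(N)$ model is believed to age with the one-loop exponent $\theta=(N+2)\epsilon/[4(N+8)]$. We calculate the leading two-loop term exactly. For every finite $N$ it contradicts the renormalization-group flow behind this value: the coefficient $N+8$ is replaced by $N+2$ in the order parameter and by $N+26$ in the response function. The cause is a non-local divergence of the vertex. Including it for a general dispersion $k^\sigma$, we find that the one-loop flow runs away for $\sigma<1$. For $\sigma>1$ it has a stable fixed point, whose aging exponent we obtain in closed form for all $N$.

## I. Introduction

An isolated many-body system may spend a long time in a prethermal state after a sudden change of its Hamiltonian. Such states can undergo dynamical phase transitions [1], near which universal behavior is expected. Chiocchetta, Tavora, Gambassi and Mitra [2] proposed that a quench to such a transition produces aging, as it does in classical systems coupled to a bath [3]. For the $O(N)$ model in $d=4-\epsilon$ dimensions, their one-loop renormalization-group (RG) analysis gave the initial-slip exponent

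$$
\theta_{\rm loc}=\frac{N+2}{N+8}\,\frac{\epsilon}{4}. \tag{1}
$$

The subscript recalls that the flow involves a single local coupling. The same value was later found from Callan–Symanzik equations [4] and from a functional RG with a local vertex [5]. At $N=\infty$, where the model is integrable [6], one has $\theta=1-d/4$ [7], and long-range interactions have also been treated [8]. At finite $N$ we know of no calculation beyond one loop. Reference [4] explicitly leaves the ultraviolet structure of the higher orders as an open problem.

Here we address this problem. We evaluate the two-loop pole of the order parameter and of the response function, and show that no choice of local counterterms removes it. The resummation leading to Eq. (1) therefore fails at every finite $N$, already for the leading logarithms. We then derive the one-loop flow without assuming a local vertex, for a dispersion $\omega_k=k^\sigma$. It closes on a finite number of couplings whenever $\sigma\neq1$. For $\sigma>1$ it yields a new exponent, Eq. (15), which replaces Eq. (1).

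Several ingredients are familiar from other settings. Non-local divergences of hard-thermal-loop type are known in classical thermal field theory [9]. Dissipationless critical dynamics in *equilibrium* was studied at two loops in Refs. [10,11], and state-dependent running couplings in Ref. [12]. The distinction between a static and a forward vertex is borrowed from Fermi-liquid theory [13].

## II. The model

We consider

$$
H=\int d^dx\Big[\tfrac12\boldsymbol\Pi^2+\tfrac12\boldsymbol\phi\cdot(-\nabla^2)^\sigma\boldsymbol\phi+\tfrac r2\boldsymbol\phi^2+\tfrac\lambda4(\boldsymbol\phi^2)^2\Big]. \tag{2}
$$

The model of Ref. [2] has $\sigma=1$ and $\lambda=u/(6N)$. Long-range interactions give $\sigma<1$, and an isotropic Lifshitz point has $\sigma=2$ [14]. The initial state is the ground state with $r=\Omega_0^2$ and $\lambda=0$.

The deep quench is the limit $\Omega_0\to\infty$ at fixed $\lambda\Omega_0$. After the rescaling $\boldsymbol\phi\to\Omega_0^{1/2}\boldsymbol\phi$, both the quantum Keldysh vertex and the initial variance of $\boldsymbol\phi$ are of order $\Omega_0^{-2}$. What remains is the classical equation of motion of Eq. (2), with

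$$
\boldsymbol\phi(\mathbf x,0)=0,\qquad\langle\Pi_a(\mathbf x,0)\Pi_b(\mathbf y,0)\rangle=2T\delta_{ab}\delta(\mathbf x-\mathbf y),
$$

where $T=\Omega_0/4$. With $\tau=t-t'\ge0$ and $S=t+t'$, the critical Gaussian propagators $G=-G_R$ and $C=iG_K/2$ are

$$
G(k,\tau)=\frac{\sin\omega_k\tau}{\omega_k},\qquad C(k,t,t')=T\,\frac{\cos\omega_k\tau-\cos\omega_kS}{\omega_k^2}. \tag{3}
$$

Momentum integrals take the form $\int_k=K\int d\omega\,\omega^{3-\epsilon}$, where

$$
\epsilon=4-d/\sigma,\qquad K=\frac{2}{\sigma(4\pi)^{d/2}\Gamma(d/2)}.
$$

The bare coupling is $g_0=\lambda TK$.

Let $M_0(t)$ be the linear response of the order parameter to a uniform initial displacement. Let $M_1(t)=-G_R(k=0,t,0)$ be its response to a uniform initial velocity. Without interactions, $M_p=t^p$. Aging means $M_0\propto t^\theta$ and $M_1\propto t^{1-\theta}$, so we study the slopes

$$
\theta_0(t)=\frac{d\ln M_0}{d\ln t},\qquad\theta_1(t)=1-\frac{d\ln M_1}{d\ln t}. \tag{4}
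$$

In this notation the flow of Ref. [2] is $dg/d\ell=\epsilon g-(N+8)g^2$, and both slopes equal $(N+2)g/4$ evaluated at the scale $1/t$. It predicts the leading pole in $\epsilon$ at each order in $g_0$:

$$
\theta_0(t)=\theta_1(t)=\frac{N+2}{4}\,\frac{g_0t^\epsilon}{1+(N+8)g_0t^\epsilon/\epsilon}. \tag{5}
$$

Equation (1) is the limit $t\to\infty$ of this expression.

As in Ref. [2], we tune $r$ to criticality and set aside the relevant dissipative terms that eventually cause thermalization. For $\sigma>1$ the coefficients of $k^{2n}$ with $n<\sigma$ are tuned as well. All these terms carry powers of the cutoff and vanish in dimensional regularization.

## III. Renormalization-group flow

We split the field into a slow part $\boldsymbol\Phi$ and a part $\boldsymbol\phi^>$ with frequencies in a shell of logarithmic width $d\ell$ below the cutoff $\Lambda$. The shell feels the mass matrix $U_{ab}=\lambda(\boldsymbol\Phi^2\delta_{ab}+2\Phi_a\Phi_b)$ and acts back through $\Xi_{ab}=\phi^>_a\phi^>_b$. Its response is (see Appendix A)

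$$
\langle\delta\Xi(\mathbf q,t)\rangle=-TK\Lambda^{-\epsilon}d\ell\Big[U(\mathbf q,t)-\frac12\int_0^t\!dt'\,j(q,t-t')\,\partial_{t'}U(\mathbf q,t')\Big]. \tag{6}
$$

Here $j(q,\tau)$ is the angular average of $\cos(\mathbf v\cdot\mathbf q\,\tau)$, and $\mathbf v$ is the group velocity in the shell. The slow part of $\Xi$ also fluctuates, with covariance

$$
\tfrac12T^2K\Lambda^{-\epsilon}d\ell\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,[j(q,\tau)+j(q,S)]. \tag{7}
$$

If $U$ is held constant when the vertex is extracted, as in Refs. [2,5], the memory term in Eq. (6) is invisible. It is nevertheless of the same order as the local term. Its effect is decided by the ratio $vq/\omega_q=\sigma(\Lambda/\omega_q)^{1-1/\sigma}$, which distinguishes three cases.

**Fast shell, $\sigma>1$.** For $q\neq0$, both the memory term and Eq. (7) are suppressed by a power of $\omega_q/\Lambda$. For $q=0$, however, $j=1$, and the response to a perturbation that starts from zero is halved. The forward vertex $f$, which couples homogeneous fluctuations to the mass, thus flows differently from $\lambda$. In addition, $T$ itself flows.

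In terms of $g=\lambda TK\Lambda^{-\epsilon}$ and $F=fTK\Lambda^{-\epsilon}$, Appendix A gives

$$
\begin{aligned}
\frac{dg}{d\ell}&=\epsilon g-(N+8)g^2-\tfrac12Fg,\\
\frac{dF}{d\ell}&=\epsilon F-F^2-6(N+2)g^2,
\end{aligned} \tag{8}
$$

with $F=(N+2)g$ initially. The ratio $\chi=F/g$ obeys

$$
\frac{d\chi}{d\ell}=-\frac g2(\chi-\chi_+)(\chi-\chi_-),\qquad\chi_\pm=N+8\pm s_N,\qquad s_N=\sqrt{N^2+4N+40}.
$$

At $\chi=N+2$ the right-hand side equals $g(N+2)^2/2>0$, so the initial value lies between the two roots. For $\epsilon>0$, any positive bare coupling therefore flows to

$$
g^*=\frac{2\epsilon}{3N+24+s_N},\qquad F^*=(N+8+s_N)\,g^*. \tag{9}
$$

This fixed point is stable, with eigenvalues $-\epsilon$ and $-s_Ng^*$.

**Slow shell, $\sigma<1$.** Now $j\to1$ for all slow momenta, and Eq. (7) becomes independent of time. The occupation numbers of the shell are frozen in space and act as quenched disorder, although the system is clean. They generate a random mass matrix $V_{ab}(\mathbf x)$, uncorrelated in space, with covariance

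$$
\Delta_1\delta_{ab}\delta_{cd}+\Delta_2(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
$$

The couplings $w_i=\Delta_iK\Lambda^{-\epsilon}$ start from zero and obey

$$
\begin{aligned}
\frac{dw_1}{d\ell}&=w_1\big[\epsilon-2(N+2)g+4w_1+2(N+1)w_2\big]+2(N+3)g^2+2(g-w_2)^2+4w_2^2,\\
\frac{dw_2}{d\ell}&=\epsilon w_2+(2g-w_2)^2+(N+3)w_2^2+6w_1w_2 .
\end{aligned} \tag{10}
$$

Whatever the flow of $g$, the quadrant $w_1,w_2\ge0$ is invariant, and $w_2$ becomes positive as soon as $g\ne0$. It then grows at least as $e^{\epsilon\ell}$. No perturbative fixed point is reached at finite $N$. The runaway resembles that of magnets with random anisotropy [15].

**Short-range model, $\sigma=1$.** Here $vq/\omega_q=1$ on all scales, and the memory term has no local limit. In $d=4$ one has $j=2J_1(q\tau)/(q\tau)$. If $U(0)=0$, the bracket in Eq. (6) multiplies the Laplace transform of $U$ by

$$
b(\zeta,q)=\frac{W(W-\zeta)}{q^2},\qquad W=\sqrt{\zeta^2+q^2}, \tag{11}
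$$

where $\zeta$ is the Laplace variable. The logarithmic divergence of the vertex is thus a function of $\zeta/q$, and the local flow amounts to a replacement of this function by 1. The next section shows that this replacement changes observable quantities.

## IV. Short-time scaling of the order parameter and of the response

We first take $\sigma=1$. The two-loop calculation of Appendix B uses only the Feynman rules and does not rely on Sec. III. It gives

$$
\boxed{\;
\begin{gathered}
\theta_p(t)=\frac{N+2}{4}\Big\{g_0t^\epsilon\,[1+O(\epsilon)]-(g_0t^\epsilon)^2\Big[\frac{n_p}{\epsilon}+O(1)\Big]+O(g_0^3)\Big\},\\[2pt]
n_0=N+2,\qquad n_1=N+26 .
\end{gathered}\;} \tag{12}
$$

Equation (5) would require $n_0=n_1=N+8$. It is therefore false for every finite $N$. The discrepancy is of relative order $1/N$, so the results for $N=\infty$ [7] are unaffected.

A different beta function cannot repair this. The substitution $g_0=\mu^\epsilon g\,(1+ng/\epsilon)$ makes $\theta_p$ finite only if $n=n_p$, and $n_0\neq n_1$. Rescalings of the field drop out of Eq. (4), and a rescaling of time merely redefines $g_0$.

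Nor can any other local counterterm help. At *unequal* times, the retarded self-energy $\Sigma$ at $k=0$ has the pole

$$
\Sigma(t,t')=-\frac{6(N+2)g_0^2}{\epsilon}\,\rho(t,t')+O(1),\qquad\rho=\frac{2S}{\tau^3R}-\frac{S}{\tau R^3},\qquad R=2\sqrt{tt'}. \tag{13}
$$

At this order, local quadratic and quartic counterterms contribute only at $t=t'$.

The pole comes from a one-loop subdivergence and corresponds to $\ln\Lambda t$ in a cutoff scheme. At the putative fixed point $g=\epsilon/(N+8)$, the logarithmic terms of Eq. (12) read

$$
\theta_0(t)\simeq\theta_{\rm loc}\Big[1+\frac{6\epsilon}{N+8}\ln\Lambda t\Big],\qquad\theta_1(t)\simeq\theta_{\rm loc}\Big[1-\frac{18\epsilon}{N+8}\ln\Lambda t\Big]. \tag{14}
$$

The two slopes, which should be equal and constant, drift in opposite directions. In $M_p$ this drift is of order $\epsilon^2\ln^2\Lambda t$, as large as the first term produced by exponentiating the one-loop logarithm. It cannot be absorbed into an $O(\epsilon^2)$ correction to Eq. (1).

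For $\sigma>1$, instead, aging survives at the fixed point (9). The effective squared mass is $F^*/(4t^2)$, which gives $M_0\propto t^\theta$ and $G_R(0,t\gg t',t')\propto-t\,(t'/t)^\theta$ with $\theta=F^*/4$, that is,

$$
\boxed{\;\theta=\frac\epsilon2\,\frac{N+8+\sqrt{N^2+4N+40}}{3N+24+\sqrt{N^2+4N+40}}+O(\epsilon^2).\;} \tag{15}
$$

The local flow would give Eq. (1) for any $\sigma$. The two values of $\theta/\epsilon$ compare as follows.

| $N$ | 1 | 2 | 3 | $\infty$ |
|---|---|---|---|---|
| Eq. (15) | 0.233 | 0.231 | 0.230 | 1/4 |
| Eq. (1) | 0.083 | 0.100 | 0.114 | 1/4 |

Expanding Eqs. (8) in $g_0$ gives $n_0=n_1=N+8$, so for $\sigma>1$ the departure from Eq. (5) first appears at three loops.

The running temperature gives occupation numbers $n_k\propto\omega_k^{-1+2\theta}$. The flow of $r$ gives $1/\nu=\sigma(2-4\theta)+O(\epsilon^2)$. At finite $N$ this differs from the equilibrium value $\sigma(2-4\theta_{\rm loc})$, and at $N=\infty$ it reduces to $d-2\sigma$.

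## V. Conclusions

We have carried the dimensional expansion of quantum aging to two loops. For the short-range model the result, Eq. (12), shows that the theory cannot be renormalized with local couplings and that the fixed point behind Eq. (1) does not control its logarithms at finite $N$. Away from $\sigma=1$, the corrected one-loop flow either runs to strong disorder or reaches a new fixed point with the exponent (15).

Equations (12) and (13) are exact evaluations of the poles of the Feynman integrals. Equations (8), (10) and (15) have the usual status of a one-loop Wilsonian calculation, and we have not proved renormalizability to all orders for $\sigma\ne1$.

We have not obtained a replacement exponent for $\sigma=1$. The numbers $n_p$ are two-loop coefficients, and we do not claim that they generate geometric series. Whether a flow for the entire function of $\zeta/q$ has a fixed point remains open.

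## Appendix A: Momentum-shell integration

### 1. Response and fluctuations of a shell

The shell adds the term $\lambda(\delta_{ab}\operatorname{tr}\Xi+2\Xi_{ab})\Phi_b$ to the equation of motion of $\Phi_a$. To first order in $U$,

$$
\langle\delta\Xi(\mathbf q,t)\rangle=-\int_0^tdt'\,U(\mathbf q,t')\int_k^>2G(|\mathbf k+\mathbf q|,\tau)\,C(k,t,t').
$$

Set $\omega=\omega_k$, $\omega'=\omega_{\mathbf k+\mathbf q}$ and $\kappa=\omega'-\omega\simeq\mathbf v\cdot\mathbf q$. Then

$$
2GC=\frac{T}{\omega'\omega^2}\big[\sin(\omega'+\omega)\tau+\sin\kappa\tau+\sin(2\omega t'-\kappa\tau)-\sin(2\omega t+\kappa\tau)\big].
$$

Contributions proportional to $e^{\pm2i\omega t}$ dephase in the sum over shells and produce no logarithm. This removes the last term.

The first and third terms oscillate rapidly in $t'$ and contribute only through the endpoints $t'=t$ and $t'=0$, respectively. We symmetrize the second under $\mathbf k\to-\mathbf k-\mathbf q$, which exchanges $\omega$ and $\omega'$, and obtain $T\kappa\sin(\kappa\tau)/(2\omega^4)$. Altogether,

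$$
\langle\delta\Xi\rangle=-\int_k^>\frac{T}{2\omega^4}\Big[U(t)+U(0)\cos\kappa t+\int_0^tdt'\,\kappa\sin(\kappa\tau)\,U(t')\Big].
$$

An integration by parts gives Eq. (6). Equation (7) follows from Wick's theorem, since the slow part of $C(k)C(|\mathbf k+\mathbf q|)$ is $T^2(\cos\kappa\tau+\cos\kappa S)/(2\omega^4)$.

### 2. Flow for $\sigma>1$

*Generic vertex.* For $q\neq0$ only the local term of Eq. (6) survives. Since $(\operatorname{tr}U+2U)\boldsymbol\Phi=(N+8)\lambda\boldsymbol\Phi^2\boldsymbol\Phi$, we have

$$
\delta\lambda=-(N+8)\lambda g\,d\ell .
$$

*Forward vertex.* We define $f$ by requiring that a homogeneous variance $\delta C(t)$ of each component of $\boldsymbol\Phi$ shift the squared mass by $f\,\delta C(t)$. Initially $f=(N+2)\lambda$. Contracting two fields in the one-loop cubic force gives a total weight $(N+2)(N+8)$, which splits into two parts.

With weight $(N+2)^2$, both contracted fields belong to $U$. The shell then carries $q=0$ and both its vertices are forward vertices. Since $\delta C(0)=0$, its response is halved.

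With the remaining weight $6(N+2)$, only one contracted field belongs to $U$. The shell then carries a generic momentum and both vertices equal $\lambda$. Hence

$$
\delta f=-\big[\tfrac12fF+6(N+2)\lambda g\big]d\ell .
$$

*Temperature.* By Eq. (3), the shell adds $F\Lambda^2(1-\cos2\Lambda t)\,d\ell$ to the squared mass. The constant shifts $r$. The oscillating part acts at $t\lesssim\Lambda^{-1}$ on a slow mode $\boldsymbol\Phi\simeq t\,\boldsymbol\Pi(0)$. It changes the velocity of that mode by the fraction

$$
F\Lambda^2d\ell\int_0^\infty dt\,t\cos2\Lambda t=-\tfrac14F\,d\ell,
$$

where the integral is damped by a smooth cutoff. Thus $\delta T=-\tfrac12FT\,d\ell$.

Combining $\delta\lambda$, $\delta f$ and $\delta T$ with the factor $\Lambda^{-\epsilon}$ gives Eqs. (8). The oscillating parts of all shells add up to $-\int d\omega\,\omega F\cos2\omega t=F/(4t^2)$ at leading order, with $F$ taken at $\omega\sim1/t$.

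Finally, a constant $r$ is a perturbation with $\partial_tU=0$. It receives the full response, $\delta r=-Fr\,d\ell$, so $1/\nu=\sigma(2-F^*)$.

### 3. Flow for $\sigma<1$

There are three contributions to the disorder.

First, the static noise (7) enters through $\lambda(\operatorname{tr}\Xi+2\Xi)$. It adds $2(N+4)g^2d\ell$ to $w_1$ and $4g^2d\ell$ to $w_2$.

Second, the slow part of $V$ is a static contribution to $U$. By Eq. (6) it changes by $-g(2V+\operatorname{tr}V)\,d\ell$.

Third, the shell components $V^>$ induce the field $\boldsymbol\phi^>=-(\omega^2+V)^{-1}V^>\boldsymbol\Phi$. This adds $-V^>V^>/\omega^2+V^>VV^>/\omega^4$ to $V$. By Wick's theorem, the fluctuations of the first term add $2(w_1^2+w_2^2)\,d\ell$ to $w_1$ and $[4w_1w_2+(N+2)w_2^2]\,d\ell$ to $w_2$. The second term averages to $[(w_1+w_2)V+w_2\operatorname{tr}V]\,d\ell$.

The parts linear in $V$ combine into $\delta V=(aV+c\operatorname{tr}V)\,d\ell$, with $a=w_1+w_2-2g$ and $c=w_2-g$. This change adds $[2aw_1+2c(Nw_1+2w_2)]\,d\ell$ to $w_1$ and $2aw_2\,d\ell$ to $w_2$. The sum of all contributions is Eq. (10).

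## Appendix B: Two-loop calculation for $\sigma=1$

### 1. Dyson equation and tadpoles

A small perturbation propagates in the mass matrix $U$ built from the full field. Wick's theorem gives

$$
\langle U_{ac}U_{cb}\rangle_{\rm conn}=\lambda^2C^2\,[2N+8+4(N+1)]\,\delta_{ab}=6(N+2)\lambda^2C^2\delta_{ab}.
$$

To second order, therefore,

$$
\ddot M_p+(m_1^2+m_2^2)M_p+\int_0^tdt'\,\Sigma(t,t')M_p(t')=0, \tag{B1}
$$

where

$$
\Sigma=-6(N+2)g_0^2\,\eta,\qquad\eta(t,t')=\frac1{T^2K^2}\int d^dx\,G(x,\tau)\,C^2(x,t,t').
$$

The terms $m_1^2$ and $m_2^2$ are the first two orders of $(N+2)\lambda\langle\phi_a^2\rangle$. All integrals converge absolutely for $1<d<2$, and the sunset $\eta$ does so for $1<d<3$. We continue them analytically in $d$, using

$$
\int_0^\infty dk\,k^{-\epsilon}\sin2ks=Bs^{\epsilon-1},\qquad B=2^{\epsilon-1}\Gamma(1-\epsilon)\cos\frac{\pi\epsilon}2=\frac12+O(\epsilon). \tag{B2}
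$$

The one-loop tadpole is $m_1^2=\alpha t^{\epsilon-2}$, with $\alpha=\tfrac12(N+2)(1-\epsilon)Bg_0$. It changes the equal-time correlator by

$$
\delta C(k,t,t)=-\frac T{k^3}\int_0^tdt'\,m_1^2(t')\,[\sin2kt'+\sin2k\tau-\sin2kt].
$$

Integrating over $k$ with Eq. (B2), and then over $t'$, gives

$$
\begin{aligned}
m_2^2&=-(N+2)g_0B\alpha\,t^{2\epsilon-2}\Big[\frac{\Gamma(\epsilon-1)\Gamma(\epsilon)}{\Gamma(2\epsilon-1)}+\frac1{2(1-\epsilon)}\Big]\\
&=-(N+2)^2g_0^2\,t^{2\epsilon-2}\Big[\frac1{4\epsilon}+O(1)\Big].
\end{aligned} \tag{B3}
$$

### 2. The sunset diagram

At this order $\Sigma$ acts on $M_p=t'^p$. By homogeneity we only need

$$
I_p=\int_0^1dt'\,t'^p\,\eta(1,t').
$$

In real space, $G$ vanishes outside the light cone. Inside it,

$$
G(x,s)=\frac{(s^2-x^2)^{(1-d)/2}}{2\pi^{(d-1)/2}\,\Gamma\big(\frac{3-d}2\big)},\qquad C(x,t,t')=T\int_\tau^Sds\,G(x,s).
$$

For $x<\tau$, $C$ is analytic in $x^2$. Poles can thus come only from the light cone $x=\tau$ and from the endpoints $t'=t$ and $t'=0$. We examine these in turn.

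*Light cone.* Write $C=T[P(x,S)-P(x,\tau)]$, with $P(x,s)=\int_x^sds'\,G(x,s')$. Near $s=x>0$, $P$ equals $(s^2-x^2)^{(3-d)/2}$ times a function analytic in $x$, $s$ and $\epsilon$. At $d=4$,

$$
G=-\frac{1}{4\pi^2(s^2-x^2)^{3/2}},\qquad P=\frac{s}{4\pi^2x^2\sqrt{s^2-x^2}},\qquad K=\frac1{8\pi^2}.
$$

Let $y=\tau^2-x^2$. The three terms $GP(S)^2$, $-2GP(\tau)P(S)$ and $GP(\tau)^2$ behave as $y^{-3/2+\epsilon/2}$, $y^{-2+\epsilon}$ and $y^{-5/2+3\epsilon/2}$, times analytic functions. Half-integer powers give no pole, so only the middle term matters.

Using $d^4x=\pi^2(\tau^2-y)\,dy$ and $S^2-x^2=R^2+y$, its singular part is that of

$$
\int_0dy\,y^{-2+\epsilon}\,\frac{2\tau S}{(\tau^2-y)\sqrt{R^2+y}}.
$$

The residue is the derivative of the last factor at $y=0$. Hence $\eta=\rho/\epsilon+O(1)$, which proves Eq. (13). Since $\tau^2=S^2-R^2$, we can also write

$$
\rho=\frac2{\tau^3}-\frac{(S-R)^2(S+2R)}{\tau^3R^3}, \tag{B4}
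$$

where the second term is $O(\tau)$ as $\tau\to0$.

*Endpoint $t'=t$.* For $d>2$ write $C=T[D(x,\tau)-D(x,S)]$, where $D(x,s)=\int_s^\infty ds'\,G(x,s')$ is the Fourier transform of $\cos(ks)/k^2$. Expand $D(x,S)$ in powers of $x^2/S^2$ and rescale $x$ by $\tau$. This gives

$$
\eta=\eta_a\,\tau^{-3+2\epsilon}+\tau^{-1+\epsilon}S^{-2+\epsilon}\,\eta_b(\tau^2/S^2)+\tau S^{-4+2\epsilon}\,\eta_c(\tau^2/S^2),
$$

where $\eta_b$ and $\eta_c$ are power series. Comparison with Eq. (B4) shows that $\eta_a=2/\epsilon+O(1)$.

The first term is integrated exactly:

$$
\int_0^1dt'\,t'^p(1-t')^{-3+2\epsilon}=\begin{cases}-\tfrac12+O(\epsilon),&p=0,\\[2pt]+\tfrac12+O(\epsilon),&p=1.\end{cases}
$$

It contributes $-1/\epsilon$ to $I_0$ and $+1/\epsilon$ to $I_1$.

The only other term that is not integrable at $\tau=0$ is the one with $\eta_b(0)$. By Parseval's identity and Eq. (B2),

$$
\int d^dx\,G(x,\tau)D(x,\tau)=\tfrac12KB\,\tau^{\epsilon-1},
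$$

while $D(0,S)=-K/S^2$ at $d=4$. Therefore $\eta_b(0)=\tfrac12+O(\epsilon)$. As $S\to2$ at this endpoint, the term contributes $1/(8\epsilon)$ to both $I_p$.

*Endpoint $t'=0$.* Here $R^2=4t'$ vanishes and the two light cones merge. Near $y=R^2=0$ the integrand is

$$
y^{(1-d)/2}\big[(y+R^2)^{(3-d)/2}h_1-y^{(3-d)/2}h_2\big]^2h_3,
$$

with $h_i$ analytic in $y$ and $R^2$. Divide this region into the sectors $y=\xi R^2$ and $R^2=\xi y$, with $0<\xi<1$.

Including the Jacobian, the larger variable appears in both sectors with the exponent $(9-3d)/2=-3/2+3\epsilon/2$, up to nonnegative integers. Its integration gives no pole. The integration over $\xi$ gives only the light-cone pole found above, which arises in the first sector. That pole must therefore be integrated over $t'$ with the finite-part prescription at $t'=0$.

It remains to integrate the second term of Eq. (B4). With $t=1$ and $t'=v^2$,

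$$
\text{f.p.}\int_0^1dt'\,t'^p\Big(\rho-\frac2{\tau^3}\Big)=\text{f.p.}\int_0^1dv\,v^{2p}\Big[-\frac1{4v^2}+\frac{3+v}{2(1+v)^3}\Big]=\begin{cases}\ \ 7/8,&p=0,\\-1/8,&p=1.\end{cases}
$$

Adding the three contributions, $I_p=i_p/\epsilon+O(1)$ with

$$
i_0=-1+\tfrac18+\tfrac78=0,\qquad i_1=1+\tfrac18-\tfrac18=1. \tag{B5}
$$

### 3. The slopes

To second order, Eq. (B1) reads $t^2\ddot M_p=-(\alpha t^\epsilon+\beta_pt^{2\epsilon})M_p$. Equations (B3) and (B5) give

$$
\beta_p=-\frac{N+2}{4}\,g_0^2\Big[\frac{N+2+24\,i_p}{\epsilon}+O(1)\Big].
$$

The slopes obey $\theta_p\mp t\dot\theta_p-\theta_p^2=\alpha t^\epsilon+\beta_pt^{2\epsilon}$, with the upper sign for $p=0$. Solving in powers of $g_0t^\epsilon$,

$$
\theta_p=\frac{\alpha t^\epsilon}{1\mp\epsilon}+\Big[\beta_p+\frac{\alpha^2}{(1\mp\epsilon)^2}\Big]\frac{t^{2\epsilon}}{1\mp2\epsilon}+O(g_0^3).
$$

This is Eq. (12), with $n_p=N+2+24\,i_p$.

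### 4. An independent check

The residues (B5) can also be obtained in momentum space from the shell response. By Eqs. (6) and (11), the divergent part of the bubble $GC$ is $TKb/(2\epsilon)$. Either of the two $C$ lines of the sunset can form this bubble. Closing it with the other line, $C=2T\sin kt\,\sin kt'/k^2$, gives

$$
i_p=2\int_0^\infty dk\,k^2\sin k\;\Big[b*\frac{t^p\sin kt}{k}\Big]_{t=1},
$$

where $*$ denotes convolution in time.

For $p=0$ the convolution is the inverse Laplace transform of $b/W^2$, namely $J_1(kt)/k$. For $p=1$ it is that of $2\zeta b/W^4$, namely $2[\cos kt-J_0(kt)+ktJ_1(kt)]/k^2$. Thus

$$
i_0=2\int_0^\infty dk\,kJ_1(k)\sin k,\qquad i_1=4\int_0^\infty dk\,[\cos k-J_0(k)+kJ_1(k)]\sin k .
$$

The Weber–Schafheitlin formula [16] shows that $\int_0^\infty dk\,k^\gamma J_m(k)\sin k$ is proportional to $1/\Gamma(\frac{m-\gamma}{2})$. The remaining factors are finite at $\gamma=m=0$ and at $\gamma=m=1$. All the Bessel terms therefore vanish under analytic continuation, while $\int_0^\infty dk\,\sin k\cos k=1/4$. This reproduces $i_0=0$ and $i_1=1$.

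The bubble formed by the two $C$ lines, Eq. (7), adds nothing. It involves $\int dk\,kJ_1(ks)\sin k\tau$ with $s=\tau$ or $s=S$. The first integral vanishes as above, and the second because $\int_0^\infty dk\,J_1(kS)\cos k\tau=1/S$ for $\tau<S$.

With the local replacement $b=1$, the same formula gives $i_0=i_1=1/4$ and hence $n_p=N+8$. This identifies the step at which Eq. (5) fails.
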